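# A pigeonhole proof of the Davis–Wilson theorem on $k(1)_*K(\mathbb Z/2,2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Davis and Wilson's computation of the mod 2 connective $K$-homology of $K(\mathbb Z/2,2)$, including all Adams differentials. Modulo $v$-torsion, each page is dual to a primitively generated Hopf algebra, so the differentials can only pair off generators. The pairs are found by using twice the fact that an injection $\varphi$ of $\{4,5,6,\dots\}$ into itself with $\varphi(e)\le e$ is the identity.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$, $K=K(\mathbb Z/2,2)$ and $k=k(1)=ku/2$, so that $k_*=\mathbb F[v]$ with $|v|=2$. Ordinary homology and cohomology have coefficients in $\mathbb F$. We write $E[\ ]$ for an exterior algebra. *Monomial* always means square-free monomial, including $1$. For $e\ge2$ put

$$h(e)=\frac{2^e+(-1)^{e+1}}3+\Big\lfloor\frac e2\Big\rfloor,\qquad h'(e)=\frac{2^{e+1}+(-1)^e}3-\Big\lfloor\frac e2\Big\rfloor .$$

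These formulas give $h(2)=h'(2)=2$, $h(3)=h'(3)=4$, and

$$h(e+2)=h(e)+2^e+1,\qquad h'(e)=2^e-h(e)=h(e+1)-e. \tag{1}$$

**Theorem** (Davis–Wilson [DW]). *Modulo $v$-torsion, the $E_2$-term of the Adams spectral sequence for $\widetilde k_*K$ is $\mathbb F[v]$ tensored with the augmentation ideal of an exterior algebra*

$$E[p_2,\,p_3,\,y_e,\,z_e:e\ge2],\qquad |p_2|=9,\quad |p_3|=17,\quad |y_e|=2^e,\quad |z_e|=2^{e+2}+2.$$

*Choose the generators as in §3, and put $p_{e+2}=p_ey_ez_e$. For each $e\ge2$, let $M$ range over the monomials in $p_{e+1}$, $y_i$ $(i>e)$ and $z_j$ $(j\ge e)$. Let $M'$ range over those that do not involve $z_e$. The differentials are*

$$d_{h(e)}(p_eM)=v^{h(e)}y_eM,\qquad d_{h'(e)}(z_eM')=v^{h'(e)}y_ep_eM',$$

*and no infinite $v$-tower survives. As an $\mathbb F[v]$-module,*

$$\widetilde k_*K\cong N\oplus\bigoplus_{e\ge2}\Big(\bigoplus_M\Sigma^{|y_eM|}\,\mathbb F[v]/v^{h(e)}\ \oplus\ \bigoplus_{M'}\Sigma^{|y_ep_eM'|}\,\mathbb F[v]/v^{h'(e)}\Big).$$

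*Here $vN=0$. If $T(t)$ is the Poincaré series of the exterior algebra above, then $N$ has Poincaré series*

$$T(t)\left(\frac{1+t^2}{(1-t^5)(1-t^6)}\prod_{i\ge5}\frac{1+t^{2^i+1}}{1-t^{2^i+4}}-\frac1{1+t^3}\right). \tag{2}$$

### Earlier proofs

I know of two proofs.

Davis and Wilson [DW] compute $E_2$ and use $\mathbb{CP}^\infty$ to bound the height of the tower on $y_e$. They then prove four families of statements by an interlocking induction, in which a differential needed at stage $e+2$ forces one at stage $e$. During the induction the pages are known only up to subquotients, since extra differentials might occur in high degrees. They argue that later stages exclude these retroactively.

Davis, Ravenel and Wilson [DRW] prove a more general result, for $k(n)$ and $K(\mathbb Z/p,2)$. They use the Ravenel–Wilson computation of the periodic Morava $K$-theory of this space. They also use a universal coefficient theorem, based on work of Robinson and Lazarev, to play the homology and cohomology spectral sequences against each other. The prime 2 requires separate modifications.

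### What is new

We replace the inductive determination of the differentials by two short arguments.

1. **Differentials only pair off generators** (Lemma 3). This follows from primitivity, before we know which pairs occur. It holds in all degrees at once, so there are no provisional pages and no extra differentials to exclude.
2. **The pigeonhole principle finds all the pairs at once** (§5). This step does not follow the pages in order and does not mention $h$ or $h'$. The lengths of the differentials are read off afterwards from degrees.

The two inputs, Lemmas 1 and 2, are essentially those of [DW], and both are proved here. The insight that the need to kill the $y_e$ forces the other differentials is also from [DW]. Working in cohomology, where successive $y$'s are squares, follows [DRW]. Treating a Bockstein spectral sequence as one of Hopf algebras is Browder's method [B]. We use neither a universal coefficient theorem for $k$ nor the vanishing of $\widetilde{K(1)}_*K$ (see [AH]). As in [DW], that vanishing is a corollary.

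## 2. Standard facts

We use unreduced homology, which only adds the tower on $1$. Let $X$ be a connected CW complex of finite type. The cofibre sequence $\Sigma^2k\xrightarrow{v}k\xrightarrow{\rho}H\mathbb F$ gives a Bockstein spectral sequence $(B^rX,\beta_r)$. Here $B^1X=H_*X$, the differential $\beta_r$ lowers degree by $2r+1$, and $\beta_1$ is dual to $Q_1=Sq^3+Sq^2Sq^1$.

**(a)** The tower of powers of $v$ is an Adams resolution of $k\wedge X_+$. Thus the Adams spectral sequence has $E_r/(v\text{-torsion})=\mathbb F[v]\otimes B^rX$ and $d_r=v^r\beta_r$.

**(b)** The exact couple gives $\operatorname{im}\beta_r=\rho(\ker v^r)/\rho(\ker v^{r-1})$. The graded $\mathbb F[v]$-module $k_*X$ is bounded below and of finite type, so it is a sum of cyclic modules. Its summands $\mathbb F[v]/v^r$ therefore correspond to a basis of $\operatorname{im}\beta_r$. A free summand gives a class that is nonzero on every page.

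**(c)** The spectrum $k$ has a unital product [St], and Adams differentials satisfy the Leibniz rule for smash products [R, §2.3]. So the cross product $B^rX\otimes B^rX'\to B^r(X\times X')$ is a chain map that induces the cross product on the next page. By the Künneth theorem it is an isomorphism on every page. Hence $B^rK$ is a spectral sequence of differential Hopf algebras. These inherit commutativity and cocommutativity from $H_*K$, so the noncommutativity of $k$ plays no role.

We work with the graded linear dual $(B_r,\delta_r)$ of $(B^rK,\beta_r)$. It is a spectral sequence of Hopf algebras with $B_1=H^*K$ and $\delta_1=Q_1$. The differential $\delta_r$ raises degree by $2r+1$. Being a coderivation, **it takes primitives to primitives**.

**(d)** Consider a tensor product of Hopf algebras $\mathbb F[x]$ or $\mathbb F[x]/x^{2^m}$, with each $x$ primitive. Let $S$ be the set of nonzero powers $x^{2^i}$ of the generators. The monomials $m_I$, for finite $I\subset S$, form a basis, and

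$$\Delta m_I=\sum_{J\subset I}m_J\otimes m_{I\setminus J}.$$

It follows that $S$ is a basis of the primitives. It also follows that the dual algebra is exterior on the duals of the elements of $S$, and that its monomials are the basis dual to the $m_I$.

## 3. The two inputs

By Serre [Se], $H^*K=\mathbb F[\iota,u_0,u_1,\dots]$, where $u_0=Sq^1\iota$ and $u_{i+1}=Sq^{2^{i+1}}u_i$. These generators are primitive, with $|\iota|=2$ and $|u_i|=2^{i+1}+1$. Put

$$P_2=u_2+u_0^3,\qquad P_3=u_3+\iota u_1^3,\qquad Y_e=\iota^{2^{e-1}}\quad(e\ge2),$$

$$Z_2=P_2^2,\qquad Z_3=P_3^2,\qquad Z_e=u_e^2\quad(e\ge4).$$

**Lemma 1.** *We have*

$$B_2=\mathbb F[Y_2]\otimes\mathbb F[P_2]/P_2^4\otimes\mathbb F[P_3]/P_3^4\otimes E[Z_4,Z_5,\dots],$$

*and these generators are primitive.*

*Proof.* We have $Q_1\iota=u_1$, $Q_1u_0=u_0^2$ and $Q_1u_1=Q_1^2\iota=0$. The Adem relations $Sq^1Sq^{2m}=Sq^{2m+1}$ and $Sq^3Sq^{4m}=Sq^{4m+3}$, with instability, give $Sq^1u_{i+1}=u_i^2$ and $Sq^3u_{i+2}=0$. Hence

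$$Q_1u_{i+2}=Sq^2(u_{i+1}^2)=u_i^4\qquad(i\ge0).$$

So the polynomial ring $R=\mathbb F[Y_2,u_0^2,u_1,P_2,P_3,Z_4,Z_5,\dots]$ consists of cycles. As an $R$-module, $H^*K$ is free on the monomials in $\iota,u_0,u_4,u_5,u_6,\dots$. The derivation $Q_1$ sends these elements to

$$u_1,\quad u_0^2,\quad P_2^4+u_0^{12},\quad P_3^4+Y_2^2u_1^{12},\quad Z_4^2,\quad Z_5^2,\ \dots$$

This is a regular sequence in $R$, and $(H^*K,Q_1)$ is its Koszul complex. The homology is the quotient of $R$ by the sequence, which is the stated algebra.

Only the primitivity of $P_2$ and $P_3$ needs proof. Their reduced coproducts are odd-degree cycles in $A\otimes A$, where $A=\mathbb F[\iota,u_0,u_1]$. By the same Koszul argument, $A$ has homology $\mathbb F[\iota^2]$. This lies in even degrees, so those cycles are boundaries. ∎

By (d), the monomials in $P_2,P_3,Y_e,Z_e$ $(e\ge2)$ form a basis of $B_2$. **Define $p_2,p_3,y_e,z_e$ to be the corresponding members of the dual basis.** Then (a) and (d) give the $E_2$-term stated in the Theorem.

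**Lemma 2.** *For $e\ge2$, the class $Y_e$ is never a boundary, and it supports a nonzero differential $\delta_{r_e}$ with $2\le r_e\le2^{e-1}$.*

*Proof.* Put $n=2^{e-1}$. Let $g:\mathbb{CP}^\infty\to K$ be the essential map. The spectral sequence of $\mathbb{CP}^\infty$ has no differentials, and $g^*Y_e\neq0$. So $Y_e$ is never a boundary.

Let $f$ be the squaring map of the $H$-space $\mathbb{CP}^\infty$, so that $gf$ is null. The standard generator $x\in ku^2\mathbb{CP}^\infty$ satisfies $f^*x=2x+vx^2$. Let $\{b_m\}$ be the basis of $ku_*\mathbb{CP}^\infty$ dual to the powers of $x$. Reducing mod 2 gives $f_*b_{2n}=v^nb_n$ in $k_*\mathbb{CP}^\infty$, and hence $v^ng_*b_n=0$.

By (b), the map $g_*:B^{n+1}\mathbb{CP}^\infty\to B^{n+1}K$ is therefore zero in degree $2n$. So is its dual $g^*$. Since $g^*Y_e\ne0$, the class $Y_e$ cannot survive to $B_{n+1}$. ∎

## 4. Differentials pair off generators

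We need two elementary differential Hopf algebras. In both, $x$ and $w=\delta x$ are primitive and have degrees of opposite parity. In the first, $|x|$ is even and $m$ is 2 or 4. The Leibniz rule gives

$$H\big(\mathbb F[x]\otimes\mathbb F[w]/w^m\big)=\mathbb F[x^2]\otimes E[xw^{m-1}],\qquad H\big(E[x,w]\big)=E[xw]. \tag{3}$$

The generators on the right are primitive. This is clear for $x^2$. The exterior generator has the lowest odd degree in the homology, whereas each term of its reduced coproduct would have a factor of lower odd degree.

**Pages 2 to 4.** The primitives of $B_2$ have degrees $9,17$ and $4,8,16,18,32,34,\dots$. Only $4$ and $9$ differ by $5$, and $r_2=2$ by Lemma 2. So $\delta_2Y_2=P_2$, and the other generators are cycles. By (3), the generators $Y_2,P_2$ are replaced in $B_3$ by $Y_3$ and $P_4:=P_2Y_2Z_2$.

The primitives of $B_3$ have degrees $17,31$ and $8,16,32,34,64,\dots$. No two differ by $7$, and only $8$ and $17$ differ by $9$. So $\delta_3=0$. Since $r_3\le4$, we get $\delta_4Y_3=P_3$, and the other generators are cycles. Put $P_5:=P_3Y_3Z_3$. Then (3) gives

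$$B_5=\mathbb F[Y_4]\otimes E[P_4,P_5,Z_4,Z_5,\dots],\qquad |P_4|=31,\quad|P_5|=59, \tag{4}$$

with primitive generators. This shape now persists.

**Lemma 3.** *For $r\ge5$, the Hopf algebra $B_r$ is the tensor product of some $\mathbb F[Y_e]$ with an exterior algebra on two odd-degree generators and some of the $Z_j$, $j\geq 4$. All these generators are primitive.*

*Some of the generators form disjoint pairs $(x,\delta_rx)$, and the rest are cycles. The generators of $B_{r+1}$ are the unpaired generators, a new odd generator $x\cdot\delta_rx$ for each pair, and $Y_{e+1}$ if $Y_e$ was paired.*

If the two odd generators have equal degree, we allow them to be replaced by another basis of their span before forming the pairs. We will see that this never occurs.

*Proof.* Suppose $B_r$ has the stated form, as $B_5$ does. Let $V$ be the span of its generators. By (d), the primitives are spanned by $V$ and the $Y_i$ with $i>e$. Each $Y_i$ is the only nonzero primitive in its degree, and by Lemma 2 it is not a boundary. So $\delta_rV\subset V$ and $Y_e\notin\delta_rV$.

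Like any complex of vector spaces, $V$ has a homogeneous basis consisting of pairs $(x,\delta_rx)$ and further cycles. The generators have distinct degrees, except possibly the two odd ones. So this basis is the set of generators, up to the permitted change.

Thus $B_r$ is a tensor product of complexes as in (3), with $m=2$, and a factor with zero differential. The Künneth theorem gives the stated description of $B_{r+1}$. ∎

## 5. The count

In this section all indices are at least 4. Each pair consists of an even generator and an odd generator, which we call *partners*. A generator disappears once it is paired, so it has at most one partner in the whole spectral sequence.

By Lemmas 2 and 3, the classes $Y_4,Y_5,\dots$ become generators in turn and are paired on pages $r_4<r_5<\cdots$. The partner of $Y_e$ has degree

$$2^e+2r_e+1\le2^{e+1}+1. \tag{5}$$

Name each new odd generator after the even member of the pair that creates it:

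- the pair containing $Y_i$ creates $W_i$;
- the pair containing $Z_j$, if there is one, creates $P_{j+2}$.

With $P_4$ and $P_5$, these are all the odd generators that ever occur. We keep the names under any change of basis in Lemma 3, which does not affect degrees. By construction and (4),

$$|W_i|=2^{i+1}+2r_i+1,\qquad |P_j|>2^j+2. \tag{6}$$

**Proposition 4.** *The pairs $(x,\delta_r x)$ are exactly $(Y_e,P_e)$ and $(W_e,Z_e)$, for $e\ge4$.*

*Proof.* The partner of $Y_e$ is not a $W_i$. Indeed, $W_i$ can be present on page $r_e$ only if $i<e$, and then $|W_i|<2^e+2r_e+1$. So the partner is some $P_{\varphi(e)}$, and (5) and (6) give $\varphi(e)\le e$. Since $\varphi$ is an injection of $\{4,5,\dots\}$ into itself, it is the identity.

In particular every $P_{e+2}$ occurs, so every $Z_e$ has a partner. All the $P$'s are taken, so this partner is some $W_{\psi(e)}$. Apply (5) to $P_{e+2}$, the partner of $Y_{e+2}$. With (6) this gives

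$$2^{\psi(e)+1}<|W_{\psi(e)}|=|P_{e+2}|-|Z_e|\le(2^{e+3}+1)-(2^{e+2}+2)<2^{e+2}.$$

So $\psi(e)\le e$, and the injection $\psi$ is also the identity. The same line shows $|W_e|<|Z_e|$, so the differential goes from $W_e$ to $Z_e$. ∎

We now have $|P_e|<|W_e|<|P_{e+1}|$ for all $e$, so no change of basis was ever needed. Thus $W_e=Y_eP_e$ and $P_{e+2}=P_eY_eZ_e$.

## 6. Reading off the Theorem

**Lengths.** For all $e\ge2$ we have

$$|P_e|=2^e+2r_e+1,\qquad |P_{e+2}|=|P_e|+2^e+2^{e+2}+2.$$

Hence $r_{e+2}=r_e+2^e+1$. Since $r_2=2$ and $r_3=4$, (1) gives $r_e=h(e)$.

For $e\ge4$ we have $|Z_e|-|W_e|=2(2^e-h(e))+1$, so the pair $(W_e,Z_e)$ occurs on page $h'(e)$. This is after page $h(e)$, which creates $W_e$. By (1), it is before page $h(e+1)$.

**Differentials.** For $e\ge4$ the generators are therefore

- $Y_e,\ P_e,\ P_{e+1},\ Z_j\ (j\ge e)$ on page $h(e)$;
- $Y_{e+1},\ Y_eP_e,\ P_{e+1},\ Z_j\ (j\ge e)$ on page $h'(e)$.

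Let $M$ and $M'$ be as in the Theorem, written in capital letters. By the Leibniz rule, the nonzero differentials on the monomial bases of (d) are exactly

$$\delta_{h(e)}(Y_eM)=P_eM,\qquad \delta_{h'(e)}(Y_eP_eM')=Z_eM'. \tag{7}$$

The same holds for $e=2,3$ by §4, because then $h(e)=h'(e)$, $P_e^2=Z_e$ and $Z_e^2=0$.

So each page has a basis represented by monomials of $B_2$. Its differential matches some of them in pairs, and the unmatched ones give the basis of the next page. Consequently the corresponding lower-case monomials represent the dual basis of $B^rK$, and $\beta_r$ is the reversed matching:

$$\beta_{h(e)}(p_eM)=y_eM,\qquad\beta_{h'(e)}(z_eM')=y_ep_eM'.$$

By (a), these are the asserted Adams differentials.

**Module structure.** Page $h(e)$ vanishes in positive degrees below $2^e$, so no class of positive degree survives forever. By (b), $\widetilde k_*K$ has the stated decomposition, with $N\cong\operatorname{im}\beta_1$.

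Finally, let $H(t)$ and $N(t)$ be the Poincaré series of $H_*K$ and $N$. Since $\beta_1$ has degree $-3$,

$$H(t)=T(t)+(1+t^3)N(t).$$

The Koszul complex in Lemma 1 gives

$$H(t)=T(t)\prod_n\frac{1+t^n}{1-t^{n+3}},$$

where $n$ runs over the degrees of $\iota,u_0,u_4,u_5,\dots$. These are $2$, $3$ and $2^i+1$ for $i\ge5$. Solving for $N(t)$ gives (2). This proves the Theorem. ∎

**Remark.** The choice of generators matters. The class $z_3+y_4z_2$ is also an exterior generator of degree 34, but it supports the nonzero differential $d_2(z_3+y_4z_2)=v^2y_2p_2y_4$. So extra differentials cannot be excluded for an arbitrary choice of generators. Taking the basis dual to the monomials in primitives makes a correct choice in all degrees at once.
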